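\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Orthonormal flag wavelets]{Orthonormal flag wavelets and the isomorphic type of flag Hardy spaces on graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flag singular integrals on a nilpotent Lie group are governed by rectangles with several independent side lengths, although the group need not be a product and the corresponding dilations need not be automorphisms. The smooth expansions available for this geometry, already on the Heisenberg group, are redundant.

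We construct \emph{orthonormal} bases of flag wavelets, of any prescribed finite smoothness, on every graded group and for flags of every length. For any given $p_0>0$, such a basis can be chosen to be unconditional in all the flag Hardy spaces $H^p_{flag}$, $p_0\le p<\infty$. We deduce that the isomorphic type of $H^p_{flag}$ does not depend on the group law, and that $H^1_{flag}$ is isomorphic to the Hardy space $H^1(\mathbb{D}^k)$ of the polydisc, where $k$ is the length of the flag. Thus $k$ is a complete isomorphic invariant of $H^1_{flag}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Hardy spaces have coordinates. Maurey \cite{Ma} proved that $H^1$ is isomorphic to its dyadic model and hence has an unconditional basis, explicit bases were found by Carleson \cite{Ca} and Wojtaszczyk \cite{Wo}, and smooth orthonormal wavelets now identify each $H^p(\R^N)$ with a space of sequences \cite{Me}. Tensor products do the same for the \emph{product} Hardy spaces, and Bourgain \cite{Bo} showed that the number of factors can be read off from the Banach space $H^1$. In the one-parameter theory commutativity is not essential: orthonormal wavelets were constructed by Lemari\'e \cite{Le} on stratified groups, and by Auscher and Hyt\"onen \cite{AH} on spaces of homogeneous type.

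The situation is different for \emph{flag} structures. These appeared in the work of M\"uller, Ricci and Stein \cite{MRS}, \cite{MRS2} on the Heisenberg group $\mathbb{H}^n$, and were developed on general homogeneous groups by Nagel, Ricci, Stein and Wainger \cite{NRS}, \cite{NRSW}. The flag Hardy spaces on $\mathbb{H}^n$ are due to Han, Lu and Sawyer \cite{HLS}, whose theory rests on an oversampled Calder\'on formula and on Plancherel--P\'olya inequalities. Further characterizations of $H^1_{flag}(\mathbb{H}^n)$ are in \cite{CCLLO}. Duong, Li, Ou, Pipher and Wick \cite{DLOPW} drew attention to the absence of a wavelet basis in the flag setting. A Haar multiresolution for Euclidean flags was recently developed by Foster, Li and Martikainen \cite{FLM}, and Haar systems for related structures are studied in \cite{LLWWW}. Haar coefficients, however, do not characterize $H^1$ even on the line. To our knowledge no smooth orthonormal flag basis was known on $\mathbb{H}^n$, nor was an unconditional basis of $H^1_{flag}(\mathbb{H}^n)$.

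The purpose of this paper is to construct such bases on all graded groups and to classify the spaces $H^1_{flag}$ up to isomorphism.

The difficulty is visible on $\mathbb{H}^1=\mathbb{C}\times\R$. A grid there consists of vertical columns standing over squares in $\mathbb{C}$. Seen from a point of one column, the neighbouring columns have slid up or down. One cannot line them all up, because horizontal transport around a loop produces a vertical displacement proportional to the enclosed area. Haar functions tolerate such sliding, since different columns have disjoint supports. Smooth tensor wavelets do not: they lose their orthogonality across scales.

Our main tool is a system of band-limited wavelets in $\R^N$, with finitely many generators, that remains an orthonormal basis \emph{however its columns are slid}. It is obtained by joining the fine and coarse Meyer bases by a path, and letting the position on this path in each variable depend on the frequencies in the later variables. When these generators are translated by the group law, the resulting system is close, near every point and scale, to one of the slid Euclidean bases. A Neumann series then corrects it.

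Part 1 contains the definitions and statements. The wavelets are constructed and applied to Hardy spaces in Part 2, and the isomorphism theorems are proved in Part 3.

\part{Flag wavelets: definitions and results}

We consider three questions.

\medskip
\textbf{Question 1:} Is there a smooth orthonormal basis indexed by the flag rectangles of a noncommutative group?

\textbf{Question 2:} Do the flag Hardy spaces have unconditional bases when $p\le1$?

\textbf{Question 3:} What does the Banach space $H^1_{flag}$ retain of the group and the flag?
\medskip

\section{Rectangles and the square function}

Let $G$ be a graded group. Its Lie algebra has a basis of left invariant fields $X_1,\dots,X_N$, homogeneous of integer degrees $1\le d_1\le\dots\le d_N$ for automorphic dilations $\delta_\lambda$. In exponential coordinates $G=\R^N$, Haar measure is Lebesgue measure, $x^{-1}=-x$, and
\begin{equation}\label{law}
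(xy)_n=x_n+y_n+P_n(x,y).
\end{equation}
Each monomial in $P_n$ has weighted degree $d_n$ and ordinary degree at least two, so it involves only coordinates of index less than $n$. We call the coordinates \emph{$\varepsilon$-flat} if all coefficients of all $P_n$ have modulus at most $\varepsilon$. Multiplying all the $X_n$ by a small number shows that every $G$ has $\varepsilon$-flat coordinates for every $\varepsilon>0$.

Split $\{1,\dots,N\}$ into consecutive nonempty blocks $I_1,\dots,I_k$ and write $x=(x^{(1)},\dots,x^{(k)})$. The sets $G_r=\{x:x^{(1)}=\dots=x^{(r-1)}=0\}$ are normal subgroups, and $G=G_1\supset\dots\supset G_k$ is a \emph{flag of length $k$}. The scales are the elements of
\[
\Sigma=\{s\in\Z^k:s_1\le\dots\le s_k\}.
\]
Put $s(n)=s_r$ for $n\in I_r$, and
\[
B_n=2^{d_n},\qquad D_sx=(B_n^{s(n)}x_n)_{n=1}^N,\qquad |D_s|=\det D_s,\qquad Q_s=D_s[-1,1]^N.
\]
For $j\in\Z$ we write $s+j=(s_r+j)_r$. On $\Z^k$, $|\cdot|$ is the maximum norm and $\vee,\wedge$ are taken coordinatewise.

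A \emph{run} of $s$ is a maximal set of indices $n$ on which $s(n)$ is constant. We call $r$ \emph{terminal} for $s$ if $I_r$ is the last block of a run, that is, if $r=k$ or $s_r<s_{r+1}$. For $a\in\Z^N$ we write $a^{(r)}\equiv0$ if $a_n\in B_n\Z$ for all $n\in I_r$.

\begin{definition}
Let $\cR$ be the set of pairs $R=(s,a)\in\Sigma\times\Z^N$ such that $a^{(r)}\not\equiv0$ for every terminal $r$. The \emph{centre} of $R$ is $c=D_sa$. We also denote by $R$ the rectangle $c\cdot D_s[0,1)^N$, so that $|R|=|D_s|$. The sequence space $\mathsf{s}^p$ is defined by the quasinorm
\[
\|\lambda\|_{\mathsf{s}^p}=\Big\|\Big(\sum_{R\in\cR}|\lambda_R|^2|R|^{-1}\mathbf{1}_R\Big)^{1/2}\Big\|_{L^p(G)}.
\]
\end{definition}

By \eqref{law}, the rectangles of a fixed scale are disjoint. On $\mathbb{H}^n$, with $G_2$ the centre of the group, they are vertical tubes of width $2^{s_1}$ and height $4^{s_2}$.

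Let $\cS_0(G_r)$ be the space of Schwartz functions on $G_r$ all of whose moments vanish. For a function $h$ on $G_r$, let $h_j$ be its $L^1(G_r)$-normalized dilate to scale $2^j$, regarded as a measure on $G$. Choose $\eta^r\in\cS_0(G_r)$ with
\begin{equation}\label{pars}
\sum_{j\in\Z}\|f*\eta^r_j\|_2^2=\|f\|_2^2,\qquad f\in L^2(G_r).
\end{equation}
Kernels of smooth dyadic spectral cutoffs of a positive Rockland operator on $G_r$ have these properties, by Hulanicki's theorem \cite[Chapter 4]{FR}. Integration over the cosets $xG_r$ extends \eqref{pars} to $L^2(G)$. Set
\[
\Delta_tf=f*\eta^1_{t_1}*\dots*\eta^k_{t_k},\qquad g_{flag}(f)=\Big(\sum_{t\in\Z^k}|\Delta_tf|^2\Big)^{1/2}.
\]

\begin{definition}
For $0<p<\infty$, $H^p_{flag}(G)$ is the completion of $\{f\in L^2(G):g_{flag}(f)\in L^p\}$ in the quasinorm $\|g_{flag}(f)\|_p$.
\end{definition}

On $\mathbb{H}^n$, $g_{flag}$ is the discrete form of the square function of \cite{MRS2}, on which the definitions in \cite{HLS} and \cite{CCLLO} are based. (In \cite{HLS} the convolutions act on the other side.) For general $G$, square functions of this kind were introduced in \cite{NRSW}.

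\section{The main theorems}

\begin{theorem}\label{basis}
Let $G$ be a graded group with a flag, and let $m\ge1$. In sufficiently flat coordinates there is an orthonormal basis $\{\psi_R\}_{R\in\cR}$ of $L^2(G)$ of the form
\[
\psi_R(x)=|R|^{-1/2}\Psi_R\big(D_s^{-1}(c^{-1}x)\big),\qquad R=(s,a),\ c=D_sa,
\]
such that, for all multi-indices with $|\alpha|\le m$ and uniformly in $R$,
\begin{enumerate}
\item $|\partial^\alpha\Psi_R(y)|\lesssim(1+|y|)^{-m-N-1}$;
\item $\int\Psi_R(y)\,(y^{(k)})^\alpha\,dy^{(k)}=0$ for all $y^{(1)},\dots,y^{(k-1)}$;
\item $\Psi_{(s+1,a)}=\Psi_{(s,a)}$, so that the basis is invariant under the unitary dilation by $\delta_2$.
\end{enumerate}
\end{theorem}

The cancellation in the remaining blocks is expressed by the almost orthogonality estimate \eqref{psimol} below. It leads to the answer to Question 2.

\begin{theorem}\label{hardy}
Given $p_0>0$, the basis in Theorem \ref{basis} can be chosen so that
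\[
\|g_{flag}(f)\|_p\approx\big\|\{\langle f,\psi_R\rangle\}\big\|_{\mathsf{s}^p},\qquad f\in L^2(G),\quad p_0\le p<\infty.
\]
Consequently $\{\psi_R\}$ is an unconditional basis of $H^p_{flag}(G)$, and this space is isomorphic to $\mathsf{s}^p$ and independent of the choice of the $\eta^r$.
\end{theorem}

The next two results answer Question 3.

\begin{theorem}\label{straight}
Give the abelian group $\R^N$ the same degrees and blocks as $G$. For every $p_0>0$ there is a unitary map $L^2(G)\to L^2(\R^N)$ that induces an isomorphism of $H^p_{flag}(G)$ onto $H^p_{flag}(\R^N)$ for all $p_0\le p<\infty$.
\end{theorem}

\begin{theorem}\label{class}
For every graded group with a flag of length $k$, the space $H^1_{flag}(G)$ is isomorphic to $H^1(\mathbb{D}^k)$. Two such spaces are isomorphic if and only if their flags have the same length.
\end{theorem}

In particular $H^1_{flag}(\mathbb{H}^n)\simeq H^1(\mathbb{D}^2)$ for every $n$.

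\begin{remark}
No lattice in $G$ is needed. The functions $\Psi_R$ are perturbations of finitely many Schwartz functions, but they do vary with $R$. We do not obtain one basis for all $p>0$, and we do not decide whether Theorem \ref{class} extends to $p<1$.
\end{remark}

\part{Proofs of the basis theorems}

We proceed in four steps.
\begin{enumerate}
\item Section \ref{slide} constructs the Euclidean bases with sliding columns.
\item Section \ref{mol} collects the geometric and almost orthogonality estimates.
\item Section \ref{trans} transplants the bases to $G$ and proves Theorem \ref{basis}.
\item Section \ref{coef} compares wavelet coefficients with $g_{flag}$ and proves Theorem \ref{hardy}.
\end{enumerate}

\section{Wavelets with sliding columns}\label{slide}

\subsection{A path of bases on the line}
Let $J=[-3\pi/4,3\pi/4]$. Fix a Meyer scaling function $\varphi$ \cite{Me} such that $\widehat\varphi$ is smooth, equals $1$ on $J$, and is supported in $[-5\pi/4,5\pi/4]$. Its integer translates form an orthonormal basis of a space $V$ that contains every $L^2$ function with spectrum in $J$. Fix also a smooth even $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-5\pi/8,5\pi/8]$ and to $0$ off $J$. For $B\ge2$ put $\varphi_B=B^{-1/2}\varphi(\cdot/B)$. Then $\chi=1$ on the spectrum of $\varphi_B$.

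\begin{lemma}\label{path}
Let $B=2^d\ge2$. There are orthonormal bases $\{b^\tau_a\}_{a\in\Z}$ of $V$, $0\le\tau\le1$, such that $\beta_a(\tau,\lambda)=e^{ia\lambda}\widehat{b^\tau_a}(\lambda)$ is smooth in $(\tau,\lambda)$, depends only on $a$ modulo $B$, and satisfies
\begin{enumerate}
\item $\beta_a(0,\cdot)=\widehat\varphi$;
\item $\beta_a(1,\cdot)=\widehat{\varphi_B}$ if $a\in B\Z$;
\item $\beta_a(1,\cdot)$ vanishes near $0$ if $a\notin B\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_0=\varphi_B$. The Meyer wavelets at scales $2,4,\dots,B$ provide Schwartz functions $w_1,\dots,w_{B-1}$, with spectra away from $0$, such that the $B\Z$-translates of $w_0,\dots,w_{B-1}$ form an orthonormal basis of $V$. Write
\[
w_i=\sum_{l=0}^{B-1}\sum_{j\in\Z}U_{il}(j)\,\varphi(\cdot-l-Bj).
\]
Then $\theta\mapsto\sum_jU(j)e^{ij\theta}$ is a smooth loop of unitary matrices. Replacing $w_1$ by a $B\Z$-translate, we may assume that its determinant has winding number zero. The loop is then smoothly homotopic to the constant identity matrix. Let $U^\tau(j)$ be the Fourier coefficients of such a homotopy, running from the identity at $\tau=0$ to $U$ at $\tau=1$. Define $w_i^\tau$ by the displayed formula with $U^\tau$ in place of $U$, and set $b^\tau_{i+Bj}=w_i^\tau(\cdot-Bj)$.
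\end{proof}

\subsection{The generators}
Let $\beta^n_a$ be the functions of Lemma \ref{path} for $B=B_n$. For an interval $E\subset\{1,\dots,N\}$ define a Schwartz function on $\R^E$ by
\begin{equation}\label{gen}
\widehat{F^{E,\tau}_a}(\xi)=\prod_{n\in E}\beta^n_{a_n}\Big(\tau\prod_{l\in E,\ l>n}\chi(\xi_l),\ \xi_n\Big).
\end{equation}
Clearly $F^{E,0}_a=\bigotimes_{n\in E}\varphi$. Suppose that $E$ is split into an initial part $E'$ and a final part $E''$, and that $a_n\in B_n\Z$ for $n\in E''$. Working down from the last index, and using that $\chi=1$ on the spectrum of $\varphi_{B_n}$, we find
\begin{equation}\label{factor}
F^{E,1}_a=F^{E',1}_a\otimes\bigotimes_{n\in E''}\varphi_{B_n}.
\end{equation}
For $R=(s,a)\in\cR$ let $F_R=\bigotimes_EF^{E,1}_a$, where $E$ ranges over the runs of $s$. There are only finitely many different $F_R$. Apply \eqref{factor} in each run, with $E'$ ending at the last index for which $a_n\notin B_n\Z$. Part (3) of Lemma \ref{path} shows that $F=F_R$ satisfies
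\begin{equation}\label{gap}
\widehat F\in C_c^\infty(\R^N),\quad\text{and $\widehat F$ vanishes near $\{\xi^{(r)}=0\}$ for each terminal $r$.}
\end{equation}

\begin{proposition}\label{flat}
Let $T:\R^N\to\R^N$ have the form $T(c)_n=c_n+o_n(c_1,\dots,c_{n-1})$, with arbitrary real functions $o_n$. Then the functions
\[
f_R(x)=|D_s|^{-1/2}F_R\big(D_s^{-1}(x-T(D_sa))\big),\qquad R=(s,a)\in\cR,
\]
form an orthonormal basis of $L^2(\R^N)$.
\end{proposition}

\begin{proof}
For $j\in\Z$ let $\cR_j^+$ consist of the pairs $(s,a)\in\Sigma\times\Z^N$ with $s_k=j$ and $a^{(r)}\not\equiv0$ for every terminal $r<k$. For such a pair define $f^\tau_{s,a}$ by the formula for $f_R$, but with $F_a^{E,\tau}$ as the factor belonging to the last run. Let $\cE_j^\tau=\{f^\tau_{s,a}:(s,a)\in\cR_j^+\}$. We first check that, as indexed families,
\begin{equation}\label{split}
\cE_j^1=\cE_{j+1}^0\sqcup\{f_R:R\in\cR,\ s_k=j\}.
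\end{equation}
The pairs in $\cR_j^+$ with $a^{(k)}\not\equiv0$ give the second family. For any other pair, let $E''$ be the largest final union of blocks of the last run on which $a\equiv0$. Raise $s$ by one on these blocks, and divide $a_n$ by $B_n$ for $n\in E''$. This produces $(s',a')\in\cR^+_{j+1}$ with $D_{s'}a'=D_sa$, and $f^1_{s,a}=f^0_{s',a'}$ by \eqref{factor}. The correspondence is bijective, its inverse being to lower the last run of $s'$ by one. This proves \eqref{split}.

\medskip
\textbf{Claim:} $\cE_j^\tau$ is an orthonormal basis of a space $\cV_j$ that does not depend on $\tau$. Moreover $\cV_j$ contains all $L^2$ functions with spectrum in $\{\max_{n\in I_k}B_n^j|\xi_n|\le3\pi/4\}$, and its elements have spectrum in $\{\max_{n\in I_k}B_n^j|\xi_n|\le5\pi/4\}$.
\medskip

By the Claim and \eqref{split}, the $f_R$ with $s_k=j$ form an orthonormal basis of $\cV_j\ominus\cV_{j+1}$. The spaces $\cV_j$ have dense union and trivial intersection. The proposition follows, and so does the fact that $\{f_R:s_k<j\}$ is an orthonormal basis of $\cV_j^\perp$.

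We prove the Claim by induction on $N$. After a dilation, which changes $T$ into a map of the same form, we may take $j=0$. Delete the last coordinate from $(s,a)\in\cR_0^+$, and call the resulting index $\alpha$. We associate with it functions $e_\alpha^\tau$ on $\R^{N-1}$, using primes for the objects in that dimension.

If $N=1$, there is one $\alpha$, and we take $e_\alpha^\tau=1$ and $\mathcal{U}=\mathbb{C}$. If $I_k$ has at least two elements, $\alpha$ ranges over $(\cR_0^+)'$, and we take $e_\alpha^\tau=f_\alpha^\tau$ and $\mathcal{U}=\cV_0'$. If $N>1$ and $I_k=\{N\}$, then either $s_{k-1}=0$ and $\alpha\in(\cR_0^+)'$, in which case we take $e_\alpha^\tau=f_\alpha^\tau$, or else $s_{k-1}<0$ and $\alpha\in\cR'$, in which case we take $e^\tau_\alpha=f_\alpha$. Here we take $\mathcal{U}=L^2(\R^{N-1})$. In all cases the induction hypothesis says that $\{e_\alpha^\tau\}_\alpha$ is an orthonormal basis of $\mathcal{U}$ for each $\tau$.

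The last coordinate of $T(D_sa)$ is $a_N+o_\alpha$, where $o_\alpha$ depends only on $\alpha$. By \eqref{gen}, the Fourier transform of $f^\tau_{s,a}$ in $x_N$ is
\[
\lambda\longmapsto\widehat{b^\tau_{a_N}}(\lambda)\,e^{-i\lambda o_\alpha}\,e_\alpha^{\tau\chi(\lambda)}.
\]
Consider the unitary operator
\[
\mathcal{J}_\tau:L^2(\R;\ell^2)\to L^2(\R;\mathcal{U}),\qquad(\mathcal{J}_\tau h)(\lambda)=\sum_\alpha h_\alpha(\lambda)e^{-i\lambda o_\alpha}e_\alpha^{\tau\chi(\lambda)}.
\]
Up to the normalization of the Fourier transform, $\cE_0^\tau$ is the image under $\mathcal{J}_\tau$ of an orthonormal basis of $W=\widehat V\otimes\ell^2$. Now $W=L^2(J;\ell^2)\oplus W'$, where the elements of $W'$ vanish on $J$. The operator $\mathcal{J}_\tau$ maps the first summand onto $L^2(J;\mathcal{U})$. It agrees with $\mathcal{J}_0$ on $W'$, because $\chi=0$ off $J$. Hence $\mathcal{J}_\tau W$ is independent of $\tau$. It lies between $L^2(J;\mathcal{U})$ and $L^2([-5\pi/4,5\pi/4];\mathcal{U})$, which gives the two assertions on spectra.
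\end{proof}

\section{Flag molecules}\label{mol}

\begin{notation}
From now on the coordinates are $\varepsilon$-flat with $\varepsilon\le1$. The letter $C$ denotes constants depending only on the degrees and the blocks. In this section and the next, implicit constants may also depend on the exponents and Schwartz bounds in question, but \emph{not} on the group law or on $\varepsilon$.
\end{notation}

\subsection{Geometry}
For $s\in\Sigma$ put $x\cdot_sy=D_s^{-1}(D_sx\cdot D_sy)$. Since $s(n)$ is nondecreasing, the homogeneity of $P_n$ shows that this law is again $\varepsilon$-flat. In particular $Q_sQ_s\subset Q_{s+C}$.

Let $\Omega=G\times\Sigma$. We regard $R\in\cR$ as the point $(c,s)$ of $\Omega$. For $\zeta=(x,s)$ and $\zeta'=(x',s')$, let $\nu(\zeta,\zeta')$ be the least integer $j\ge|s-s'|$ with $x^{-1}x'\in Q_{s\vee s'+j}$. Join $\zeta$ and $\zeta'$ by an edge if $|s-s'|\le1$ and $x^{-1}x'\in Q_{s\vee s'}$, and let $\varrho$ be the graph metric. Then
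\begin{equation}\label{metric}
\varrho\le4\nu+1.
\end{equation}
Indeed, one can climb from $s$ to $s\vee s'+\nu$ through the scales $(s+i)\wedge(s\vee s'+\nu)$, pass from $x$ to $x'$, and descend to $s'$. Conversely, multiplying the increments along a path gives
\begin{equation}\label{ball}
\varrho(\zeta,\zeta')\le j\quad\Longrightarrow\quad|s-s'|\le j\ \text{ and }\ x^{-1}x'\in Q_{s+Cj}.
\end{equation}
As rectangles of one scale are disjoint, a comparison of volumes yields
\begin{equation}\label{count}
\#\{R\in\cR:\varrho(\zeta,R)\le j\}\lesssim e^{Cj}.
\end{equation}

\subsection{Almost orthogonality}
The following is a variant of the cancellation conditions of \cite{NRSW}. The terms refer to families of functions, with bounds uniform over the family.

\begin{definition}
A \emph{bump} at $(c,s)\in\Omega$ is a function $|D_s|^{-1/2}F(D_s^{-1}(c^{-1}x))$, where the \emph{profile} $F$ lies in a bounded subset of $\cS(\R^N)$. For $1\le r\le k$, the \emph{$r$-fields} at scale $s$ are
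\[
Z_l=2^{s_r+s(l)(d_l-1)}X_l,\qquad l\in I_r\cup\dots\cup I_k.
\]
A \emph{molecule} at $(c,s)$ is a function which, for every $r$ and every $M\ge0$, can be written as $\sum Z_{l_1}\cdots Z_{l_M}h_{l_1\dots l_M}$, with $r$-fields $Z_l$ and with bumps $h_{l_1\dots l_M}$ at $(c,s)$.
\end{definition}

The fields $2^{s(l)d_l}X_l$ act on profiles as the left invariant fields of the law $\cdot_s$. Hence they preserve bumps at scale $s$, and so do the $Z_l$.

\begin{lemma}\label{orth}
If $f$ and $f'$ are molecules at $\zeta$ and $\zeta'$, then for every $M$,
\[
|\langle f,f'\rangle|\lesssim e^{-M\nu(\zeta,\zeta')},\qquad|\langle f,f'\rangle|\lesssim e^{-M\varrho(\zeta,\zeta')}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=(x,s)$ and $\zeta'=(x',s')$. If $x^{-1}x'\notin Q_{s\vee s'+j+C}$, then $xQ_{s+j}$ and $x'Q_{s'+j}$ are disjoint, and the decay of the profiles gives $|\langle f,f'\rangle|\lesssim e^{-Mj}$. In view of \eqref{metric}, it remains to prove the bound $e^{-M|s-s'|}$.

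Choose $r$ to maximize $(2d_N)^r|s_r-s_r'|$. By symmetry assume that $\Delta=s_r'-s_r\ge0$. Then $\Delta\ge(2d_N)^{-k}|s-s'|$, and $s(l)-s'(l)\le\Delta/(2d_N)$ for all $l\in I_r\cup\dots\cup I_k$. Thus each $r$-field at scale $s$ equals $2^{e_l}\cdot2^{s'(l)d_l}X_l$, where
\[
e_l=s_r-s'(l)+(d_l-1)(s(l)-s'(l))\le-\Delta/2.
\]
Write $f$ using $M'$ such fields, and integrate by parts. Since $f'$ is a bump at scale $s'$, we obtain $|\langle f,f'\rangle|\lesssim2^{-M'\Delta/2}$, and $M'$ is arbitrary.
\end{proof}

We shall use the standard formulas
\begin{equation}\label{fields}
\partial_nh=\sum_{l\ge n}X_l(q_{nl}h),\qquad\widetilde X_nh=\sum_{l\ge n}X_l(p_{nl}h),
\end{equation}
where $\widetilde X_n$ is the right invariant field and $q_{nl},p_{nl}$ are polynomials of weighted degree $d_l-d_n$ with bounded coefficients. The polynomials may be placed inside $X_l$ because they involve only coordinates of index less than $l$. The same formulas hold on each $G_r$.

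\begin{lemma}\label{band}
Bumps whose profiles come from a finite set and satisfy \eqref{gap} are molecules.
\end{lemma}

\begin{proof}
Take $c=0$. It suffices to treat terminal $r$, since the fields of the last block of a run are also fields of its earlier blocks. Dividing by $|\xi^{(r)}|^2$, write $F=\sum_{n\in I_r}\partial_nF_n$, where the $F_n$ have spectrum in that of $F$. In the variable $y=D_s^{-1}x$, formula \eqref{fields} reads
\[
\partial_{y_n}h=\sum_{l\ge n}Z_l(\widetilde q_{nl}h),\qquad\widetilde q_{nl}(y)=2^{s_r(d_n-1)-s(l)(d_l-1)}q_{nl}(D_sy).
\]
The coefficients of $\widetilde q_{nl}$ are $O(2^{(s_r-s(l))(d_n-1)})=O(1)$. So $F$ is a sum of $r$-fields applied to uniformly bounded Schwartz functions. Multiplication by a polynomial does not enlarge the spectrum, and hence the step can be repeated indefinitely.
\end{proof}

\section{Transplantation to the group}\label{trans}

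This section contains the proof of Theorem \ref{basis}. We fix a large number $M$, depending only on $m$, $p_0$, the degrees and the blocks, and then take $\varepsilon$ small. For $R=(s,a)\in\cR$ with centre $c$, put
\[
\phi_R(x)=|D_s|^{-1/2}F_R\big(D_s^{-1}(c^{-1}x)\big).
\]
By Lemma \ref{band}, $\phi_R$ is a molecule at $R$.

\subsection{Comparison with a Euclidean basis}
Given $\zeta=(x_0,s_0)\in\Omega$, define
\[
\phi_R^\zeta(x)=|D_s|^{-1/2}F_R\big(D_s^{-1}(x_0^{-1}x-x_0^{-1}c)\big).
\]
By \eqref{law}, the map $T(c)=x_0^{-1}c$ has the form required in Proposition \ref{flat}, and it preserves measure. Therefore \emph{$\{\phi_R^\zeta\}_{R\in\cR}$ is an orthonormal basis of $L^2(G)$ for each $\zeta$.} We claim that for each fixed $L$,
\begin{equation}\label{close}
\sup\{\|\phi_R-\phi_R^\zeta\|_2:\varrho(\zeta,R)\le L\}\longrightarrow0\qquad\text{as }\varepsilon\to0.
\end{equation}
Put $z=D_s^{-1}(x_0^{-1}c)$, which is bounded in terms of $L$ by \eqref{ball}. The norm in \eqref{close} equals the $L^2(dy)$ norm of $F_R((-z)\cdot_sy)-F_R(y-z)$. Both terms lie in a bounded subset of $\cS$, and their arguments differ by $O(\varepsilon)$ on compact sets. This proves \eqref{close}.

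\subsection{Orthonormalization}
The matrices indexed by $\cR$ for which
\[
\|A\|_M=\sup_R\sum_{R'}|A_{RR'}|e^{M\varrho(R,R')}
\]
is finite form a Banach algebra. Let $\Gamma_{RR'}=\langle\phi_R,\phi_{R'}\rangle$. By Lemma \ref{orth} and \eqref{count}, the terms with $\varrho(R,R')>L$ contribute $O(e^{-L})$ to $\|\Gamma-I\|_M$. There are boundedly many other terms in each row, and they tend to zero uniformly with $\varepsilon$, by \eqref{close} with $\zeta=R$. Hence $\|\Gamma-I\|_M\le1/2$ for small $\varepsilon$. We apply the classical symmetric orthonormalization: the binomial series defines a Hermitian matrix $\Gamma^{-1/2}$ with $\|\Gamma^{-1/2}\|_M\le2$, and the functions
\begin{equation}\label{defpsi}
\psi_R=\sum_{R'}(\Gamma^{-1/2})_{RR'}\phi_{R'}
\end{equation}
are orthonormal, with the same closed span as the $\phi_R$. Lemma \ref{orth} and the triangle inequality for $\varrho$ give
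\begin{equation}\label{psimol}
|\langle\psi_R,f\rangle|\lesssim e^{-M\varrho(R,\zeta)}\qquad\text{for molecules $f$ at $\zeta$.}
\end{equation}

By \eqref{ball}, the change of variables between the profiles at $R$ and at $R'$ is polynomial, as is its inverse, with coefficients $O(e^{C\varrho(R,R')})$. So any fixed Schwartz seminorm of the profile of $\phi_{R'}$ at $R$ is $O(e^{M\varrho(R,R')})$ if $M$ is large enough. Summing \eqref{defpsi} proves (1). By \eqref{gap} with $r=k$, each $\phi_{R'}$ annihilates all polynomials on each coset of $G_k$. The convergence just obtained then gives (2). Finally $\Gamma$ is invariant under $(s,a)\mapsto(s+1,a)$, because $\delta_2$ is an automorphism, and this gives (3).

\subsection{Completeness}
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of all the $\psi_R$. We show that $\|\Pi\|<1$ for small $\varepsilon$, which forces $\Pi=0$.

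Put $u_{r,j}(\xi)=\prod_{n\in I_r}\chi(B_n^j\xi_n)$, and define $K_s$ for $s\in\Sigma$ by its Euclidean Fourier transform,
\[
\widehat{K_s}=\prod_{r\text{ terminal}}(u_{r,s_r}-u_{r,s_r+1})\prod_{r\text{ not terminal}}u_{r,s_r}.
\]
These functions are nonnegative. Summing successively in $s_1,\dots,s_k$ shows that $\sum_s\widehat{K_s}=1$ whenever $\xi^{(k)}\ne0$. Thus $\sum_sK_s$ converges to the Dirac mass in $\cS'$. Each $K_s$ is real and even, so the group convolution $T_sf=f*K_s$ is self-adjoint. By Lemma \ref{band},
\[
v_\zeta(y)=|D_s|^{1/2}K_s(x^{-1}y)
\]
is a molecule at $\zeta=(x,s)$.

We first prove that
\begin{equation}\label{gamma}
\gamma:=\sup_\zeta\|\Pi v_\zeta\|_2\longrightarrow0\qquad\text{as }\varepsilon\to0.
\end{equation}
As functions of $x^{-1}y$, both $v_\zeta$ and $\phi^\zeta_R$ are molecules for the \emph{abelian} law, centred at $0$ and $x^{-1}c$. The abelian quantity $\nu$ for this pair is exactly $\nu(\zeta,R)$. Lemma \ref{orth} on $\R^N$, \eqref{metric} and \eqref{count} therefore give
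\[
\Big\|v_\zeta-\sum_{\varrho(\zeta,R)\le L}\langle v_\zeta,\phi_R^\zeta\rangle\phi_R^\zeta\Big\|_2\lesssim e^{-L}.
\]
By \eqref{close} we may replace each function $\phi_R^\zeta$ in this finite combination by $\phi_R$, with an error that tends to zero with $\varepsilon$. Since $\Pi\phi_R=0$, \eqref{gamma} follows.

The operator $T_{s'}\Pi T_s$ has the kernel $(|D_s||D_{s'}|)^{-1/2}\langle\Pi v_\zeta,v_{\zeta'}\rangle$. Expanding $\Pi=I-\sum_R\langle\cdot,\psi_R\rangle\psi_R$, and using Lemma \ref{orth}, \eqref{psimol} and \eqref{count}, we get
\[
|\langle\Pi v_\zeta,v_{\zeta'}\rangle|\lesssim\min\big\{\gamma,\,e^{-(M-C)\varrho(\zeta,\zeta')}\big\}.
\]
For large $M$, Schur's test and \eqref{ball} now give
\[
\|T_{s'}\Pi T_s\|\lesssim\gamma^{1/2}e^{-|s-s'|},\qquad\text{and likewise}\qquad\|T_{s'}T_s\|\lesssim e^{-|s-s'|}.
\]
For $A_s=\Pi T_s$ this implies $\|A_s\|\lesssim\gamma^{1/4}$, and then
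\[
\|A_{s'}^*A_s\|+\|A_{s'}A_s^*\|\lesssim\gamma^{1/4}e^{-|s-s'|/2}.
\]
By the Cotlar--Stein lemma, finite sums of the $T_s$ are uniformly bounded, and finite sums of the $A_s$ have norm $O(\gamma^{1/8})$. The former converge weakly to the identity, as one sees by testing on Schwartz functions. Hence $\|\Pi\|\lesssim\gamma^{1/8}$, and \eqref{gamma} completes the proof of Theorem \ref{basis}.

\section{Wavelet coefficients and the square function}\label{coef}

The coordinates are now fixed, and implicit constants may depend on them and on the $\eta^r$. The constants $C$ keep their meaning, so the requirements on $M$ below do not depend on $\varepsilon$.

\subsection{Convolutions along the flag}
Let $h^r$ be functions on $G_r$, and let $s\in\Sigma$. Denote by $U_r$ the $L^1$-normalized rescaling by $D_s$ of the function $h^k_{s_k}*\dots*h^r_{s_r}$ on $G_r$. Then $U_k=h^k$, and a triangular change of variables in the convolution over $G_{r+1}$ gives
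\begin{equation}\label{conv}
U_r(x)=\int U_{r+1}\big(x\cdot_s(x^{(r)},\Lambda z)^{-1}\big)\,h^r(x^{(r)},z)\,dz,\qquad x\in G_r.
\end{equation}
Here $z$ collects the coordinates after the block $I_r$, and $\Lambda$ is diagonal with entries $2^{(s_r-s(n))d_n}\le1$.

Let $\cM f(x)$ be the supremum over $s\in\Sigma$ of the averages of $|f|$ on $xQ_s$. Take for $h^r$ the indicators of centred cubes whose sides increase quickly enough with $r$. Then \eqref{conv} gives $U_1\gtrsim1$ on $[-1,1]^N$. So, as in \cite{NRSW}, $\cM$ is dominated by the composition of the Hardy--Littlewood operators along the cosets of $G_1,\dots,G_k$. The Fefferman--Stein inequality on spaces of homogeneous type \cite{GLY} yields
\begin{equation}\label{FS}
\|\{\cM f_i\}\|_{L^u(\ell^v)}\lesssim\|\{f_i\}\|_{L^u(\ell^v)},\qquad1<u,v<\infty.
\end{equation}

For $t\in\Z^k$ define $t^*\in\Sigma$ by $t^*_r=\max(t_1,\dots,t_r)$.

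\begin{lemma}\label{kernel}
Let $h^r\in\cS_0(G_r)$ and $H_t=|D_{t^*}|^{1/2}\,h^k_{t_k}*\dots*h^1_{t_1}$. For every $M'$, the functions $e^{M'|t-t^*|}H_t$ are molecules at $(0,t^*)$.
\end{lemma}

\begin{proof}
Write $s=t^*$. Since $h^r_{t_r}=(h^r_{t_r-s_r})_{s_r}$, formula \eqref{conv} shows that each Schwartz seminorm of the profile of $H_t$ is $O(2^{A|t-s|})$. The exponent $A$ depends on the seminorm but not on the $h^r$.

Fix $r$. A function in $\cS_0$ is a sum of Euclidean derivatives of functions in $\cS_0$, and $\cS_0$ is stable under multiplication by polynomials. By \eqref{fields}, $h^r_{t_r}$ is therefore a sum of terms $2^{t_rd_n}X_n\widetilde h_{t_r}$, with $\widetilde h\in\cS_0(G_r)$ and $X_n$ tangent to $G_r$. Move $X_n$ to the right through the factors of index $i<r$, using
\[
(X_nf)*h_{t_i}=f*\widetilde X_nh_{t_i}=\sum_{l\ge n}2^{t_i(d_l-d_n)}X_l\big(f*(p_{nl}h)_{t_i}\big).
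\]
As $t_i\le s_r$, a field $X_l$ that reaches the outside has a coefficient at most
\[
2^{t_rd_n+s_r(d_l-d_n)}\le2^{t_r-s_r}\,2^{s_r+s(l)(d_l-1)}.
\]
Thus $H_t$ is a finite combination, with bounded coefficients, of terms
\begin{equation}\label{step}
2^{t_r-s_r}Z_lH_t',
\end{equation}
where $Z_l$ is an $r$-field and $H_t'$ is formed like $H_t$ from functions in $\cS_0$ that do not depend on $t$.

Iterate \eqref{step} with an $r$ for which $s_r-t_r=|t-s|$. Given a seminorm, we use as many iterations as needed to overcome its factor $2^{A|t-s|}$, absorbing the fields as follows. If $t\neq s$, there is $i<r$ with $t_i=s_r$. Stop each moving field at the factor $h^i_{t_i}$, where it becomes part of a new function in $\cS_0(G_i)$. The same computation then expresses $H_t$ as a bounded combination of terms $2^{-|t-s|}H_t'$, with no field outside. It follows that $e^{M'|t-s|}H_t$ is a bump for every $M'$, and the same holds for each $H_t'$. Iterating \eqref{step} with an arbitrary $r$ now proves the lemma.
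\end{proof}

\subsection{Proof of Theorem \ref{hardy}}
For $\omega=(x,t)\in G\times\Z^k$ and $\zeta\in\Omega$, put
\[
\omega^*=(x,t^*),\qquad\sigma(\zeta,\omega)=\varrho(\zeta,\omega^*)+|t-t^*|.
\]
Let $\mu$ be the measure that equals $|D_{t^*}|^{-1}dx$ on $G\times\{t\}$. Take $h^r(y)=\overline{\eta^r(y^{-1})}$ in Lemma \ref{kernel}, and let $\theta_\omega(y)=H_t(x^{-1}y)$. For $f\in L^2(G)$,
\[
u(\omega):=\langle f,\theta_\omega\rangle=|D_{t^*}|^{1/2}\Delta_tf(x),
\]
and \eqref{pars}, applied $k$ times and polarized, gives
\begin{equation}\label{repr}
\langle f,f'\rangle=\int u(\omega)\langle\theta_\omega,f'\rangle\,d\mu(\omega).
\end{equation}
Lemmas \ref{orth} and \ref{kernel}, together with \eqref{psimol}, give
\begin{equation}\label{two}
|\langle\theta_\omega,\theta_{\omega'}\rangle|\lesssim e^{-M\sigma(\omega^*,\omega')},\qquad|\langle\psi_R,\theta_\omega\rangle|\lesssim e^{-M\sigma(R,\omega)}.
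\end{equation}
Let $q=\frac12\min(p_0,1)$ and $\lambda_R=\langle f,\psi_R\rangle$. For $s\in\Sigma$ let $\lambda_s=\sum|\lambda_R||R|^{-1/2}\mathbf{1}_R$, the sum being over the rectangles of scale $s$. If $R$ has scale $s$ and $\sigma(R,\omega)=j$, then \eqref{ball} gives
\begin{equation}\label{near}
|s-t|\le j,\qquad e^{-Cj}\le|R|/|D_{t^*}|\le e^{Cj},\qquad x^{-1}R\subset Q_{s+Cj+C}.
\end{equation}

\medskip
\textbf{The upper bound for $g_{flag}$.} We use the almost diagonal argument of Frazier and Jawerth \cite{FJ}. By \eqref{near},
\[
|\lambda_R||D_{t^*}|^{-1/2}\lesssim e^{Cj/q}\,\cM(\lambda_s^q)(x)^{1/q}.
\]
Insert this into $u(\omega)=\sum_R\lambda_R\langle\psi_R,\theta_\omega\rangle$, and use \eqref{two} and \eqref{count}. If $qM$ is large, we obtain
\[
|\Delta_tf|\lesssim\sum_{s\in\Sigma}e^{-|s-t|}\cM(\lambda_s^q)^{1/q}.
\]
Young's inequality on $\Z^k$, and \eqref{FS} in $L^{p/q}(\ell^{2/q})$, give $\|g_{flag}(f)\|_p\lesssim\|\lambda\|_{\mathsf{s}^p}$.

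\medskip
\textbf{The lower bound.} This is an inequality of Plancherel--P\'olya type, as in \cite{HLS} for $\mathbb{H}^n$. We derive it by the absorption argument of Str\"omberg and Torchinsky \cite{ST}. Fix $R$, and set
\[
S=\sup_\omega|u(\omega)|e^{-M\sigma(R,\omega)},\qquad Y_v=\int\big(|u(\omega)|e^{-M\sigma(R,\omega)}\big)^v\,d\mu(\omega).
\]
The number $S$ is finite because $|u|\lesssim\|f\|_2$. We have $\sigma(R,\omega')\le\sigma(R,\omega)+\sigma(\omega^*,\omega')$. Hence \eqref{repr} and \eqref{two}, with $f'=\theta_\omega$ and with $f'=\psi_R$, show that
\[
S+|\lambda_R|\lesssim Y_1\le S^{1-q}Y_q.
\]
Therefore $S^q\lesssim Y_q$, and so $|\lambda_R|^q\lesssim Y_q$. Split the integral $Y_q$ according to $t$ and the value of $\sigma(R,\omega)$. By \eqref{near}, for $qM$ large and every $y\in R$,
\[
Y_q\lesssim|R|^{q/2}\sum_{t\in\Z^k}e^{-|s-t|}\cM(|\Delta_tf|^q)(y).
\]
Thus $\lambda_s^q\lesssim\sum_te^{-|s-t|}\cM(|\Delta_tf|^q)$. Young's inequality and \eqref{FS} give $\|\lambda\|_{\mathsf{s}^p}\lesssim\|g_{flag}(f)\|_p$.

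\medskip
The coefficient map is therefore an isomorphism of $\{f\in L^2:g_{flag}(f)\in L^p\}$ onto $\ell^2\cap\mathsf{s}^p$. The unit vectors form an unconditional basis of the complete space $\mathsf{s}^p$, and Theorem \ref{hardy} follows on passing to completions.

\part{Isomorphisms}

We now compare the sequence spaces. We shall repeatedly use the following consequence of \eqref{FS}, which goes back to \cite{FJ}.

\begin{lemma}\label{sets}
Suppose that $E_R\subset cQ_{s+A}$ and $|E_R|\ge|R|/A$ for all $R$, with $A$ fixed. Then replacing $\mathbf{1}_R$ by $\mathbf{1}_{E_R}$ gives an equivalent quasinorm on $\mathsf{s}^p$.
\end{lemma}

\begin{proof}
Let $q<\min(p,2)$. We have $\mathbf{1}_R\lesssim(\cM\mathbf{1}_{E_R})^{1/q}$ and $\mathbf{1}_{E_R}\lesssim(\cM\mathbf{1}_R)^{1/q}$. Apply \eqref{FS} in $L^{p/q}(\ell^{2/q})$.
\end{proof}

\section{Straightening the rectangles}

We use a digit expansion of the kind that underlies Strichartz's stacked tilings \cite{Str}; compare the Heisenberg grid in \cite{HLS}. Negative bases allow us to cover the whole space. Almost every $x\in\R^N$ has a unique expansion
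\[
x_n=\sum_{j\in\Z}(-B_n)^jv_{j,n},\qquad v_{j,n}\in\{0,\dots,B_n-1\},
\]
with $v_j=(v_{j,n})_n=0$ for large $j$. At the remaining points fix one expansion in each coordinate, finite if possible. Prescribing the digits $v_{j,n}$ with $j\ge s(n)$ defines a \emph{cell} of scale $s$. Up to a null set it is a box of volume $|D_s|$, and it contains exactly one point $D_sb$ with $b\in\Z^N$. We denote this cell by $S(s,b)$. Let $\mathsf{d}^p$ be defined like $\mathsf{s}^p$, but with the cells $S(s,b)$, $(s,b)\in\cR$, in place of the rectangles. This space does not involve the group law.

\begin{proposition}\label{perm}
There is a permutation of $\cR$ that induces an isomorphism of $\mathsf{s}^p$ onto $\mathsf{d}^p$ for all $0<p<\infty$.
\end{proposition}

\begin{proof}
Let $g_j=\delta_{2^j}((-1)^jv_j)$, and define
\[
\Theta(x)=\cdots g_{j+1}\,g_j\,g_{j-1}\cdots,
\]
the product being taken in $G$. There is a subadditive homogeneous norm on $G$ \cite{HS}. Hence the product converges, and its part with indices below $j$ has norm $O(2^j)$. By \eqref{law}, $\Theta(x)_n-x_n$ depends only on $x_1,\dots,x_{n-1}$. So $\Theta$ is a measure preserving bijection.

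Suppose that $x$ and $y$ differ only in digits $v_{j,n}$ with $n\in I_r$ and $j<s_r$. Then $\Theta(x)^{-1}\Theta(y)$ lies in $G_r$. It has norm $O(2^{s_r})$, because the factors with $j\ge s_r$ cancel. It therefore belongs to $Q_{s+O(1)}$. Changing one block at a time, we conclude that
\[
\Theta(S(s,b))\subset\Theta(D_sb)\,Q_{s+O(1)}.
\]

For fixed $s$, choose $a=a(b)$ one coordinate at a time so that
\[
a_n-b_n\in B_n\Z,\qquad(D_sa)^{-1}\Theta(D_sb)\in D_{s+1}[0,1)^N.
\]
The $n$th coordinate of this product is $B_n^{s(n)}(b_n-a_n)$ plus a function of the earlier coordinates of $a$ and $b$. So the choice exists and is unique, and $a_n-b_n$ depends only on $b_1,\dots,b_{n-1}$. Thus $(s,b)\mapsto(s,a)$ is a permutation of $\cR$. Lemma \ref{sets} applies with $E_{(s,a)}=\Theta(S(s,b))$, and the change of variables $\Theta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{straight}]
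Apply Theorem \ref{hardy} and Proposition \ref{perm} to both $G$ and $\R^N$. We obtain two orthonormal bases which, after permutations independent of $p$, are both equivalent to the unit vector basis of $\mathsf{d}^p$ for all $p\ge p_0$. Map one basis to the other.
\end{proof}

\section{The isomorphic type of $H^1_{flag}$}

Let $\mathsf{h}_k$ be the dyadic $k$-parameter Hardy space. It consists of the sequences indexed by the dyadic rectangles $P\subset[0,1)^k$ for which the norm $\|(\sum|\lambda_P|^2\mathbf{1}_P)^{1/2}\|_1$ is finite. We use two known results: $\mathsf{h}_k$ is isomorphic to $H^1(\mathbb{D}^k)$, and these spaces are not isomorphic for different $k$ (\cite{Ma}, \cite{Bo}). By Theorem \ref{hardy} and Proposition \ref{perm}, Theorem \ref{class} therefore reduces to the next statement.

\begin{proposition}
The spaces $\mathsf{d}^1$ and $\mathsf{h}_k$ are isomorphic.
\end{proposition}

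\begin{proof}
Let $\mathsf{Y}$ be the $\ell^1$-sum of countably many copies of $\mathsf{h}_k$. By Pe\l czy\'nski's decomposition method, a space is isomorphic to $\mathsf{Y}$ if it is isomorphic to a complemented subspace of $\mathsf{Y}$ and contains a complemented copy of $\mathsf{Y}$. This applies to $\mathsf{h}_k$, as one sees from a sequence of disjoint subcubes. We verify both conditions for $\mathsf{d}^1$.

Absorb the volume factors into the coefficients. By Lemma \ref{sets} for the abelian law, we may replace $S(s,b)$ by the cell of scale $s+1$ that contains it. The subcells of such a cell represent each residue class of $b$ exactly once. So every cell with scale in $\Sigma$ now occurs at least once and at most $\prod_nB_n$ times.

\medskip
\textbf{$\mathsf{d}^1$ is complemented in $\mathsf{Y}$.} Let $q_r=\sum_{n\in I_r}d_n$. Read the digits $(v_{j,n})_{n\in I_r}$ as a single digit in base $2^{q_r}$. This identifies $\R^{I_r}$ with $[0,\infty)$, preserving measure, and turns the cells into dyadic rectangles of $[0,\infty)^k$. A dyadic interval of $[0,\infty)$ either lies in some $[2^i,2^{i+1})$ or equals some $[0,2^{i+1})$. In the second case replace it by its right half. The norm remains equivalent, by the proof of Lemma \ref{sets} with the strong maximal function. Each rectangle now lies in one of the disjoint boxes $\prod_r[2^{i_r},2^{i_r+1})$, and occurs boundedly often. Hence $\mathsf{d}^1$ is isomorphic to a finite direct sum of coordinate subspaces of $\mathsf{Y}$, and so to a complemented subspace of $\mathsf{Y}$.

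\medskip
\textbf{$\mathsf{Y}$ is complemented in $\mathsf{d}^1$.} Let $\mathsf{h}_k^\circ\subset\mathsf{h}_k$ correspond to the rectangles whose side lengths are in nondecreasing order. Permuting the variables shows that $\mathsf{h}_k$ is a direct sum of $k!$ spaces, each isometric to a coordinate subspace of $\mathsf{h}_k^\circ$. It is thus enough to find a complemented copy in $\mathsf{d}^1$ of the $\ell^1$-sum of countably many copies of $\mathsf{h}_k^\circ$.

Fix a cell $S$ of scale $(0,\dots,0)$, and keep one index for each cell in $S$ of scale $t\in\Sigma$ with $t_k\le0$. The resulting coordinate subspace consists of the elements $(f_t)_t$ of $L^1(S;\ell^2)$ such that $f_t$ is constant on cells of scale $t$. Choose $n_r\in I_r$ for each $r$. Let $\mathcal{F}$ be generated by the parities of the digits $v_{j,n_r}$, for $j<0$ and $1\le r\le k$. These parities are independent fair bits, and we regard them as the binary digits of a point of $[0,1)^k$. Since the digits are independent, conditional expectation with respect to $\mathcal{F}$ preserves our subspace. It is a projection of norm one, and its range is isometric to $\mathsf{h}_k^\circ$. Doing this in each of the infinitely many disjoint cells $S$ gives the required complemented $\ell^1$-sum.
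\end{proof}

\end{document}
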